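\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\begin{document}
\title{Quasi-periodic solutions near an elliptic-type degenerate equilibrium point by the ordinary implicit function theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Li and Shang proved by KAM iteration that a small quasi-periodic perturbation of an elliptic-type degenerate equilibrium point has an analytic quasi-periodic solution for most parameter values. We give a short, self-contained proof of their theorem. It consists of one rescaling, one application of the ordinary implicit function theorem and one measure estimate. The small divisors are handled by an elementary analytic version of the paraproduct method of Alazard and Shao. The same argument proves the corresponding theorem for delay differential equations.

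\section*{1. Introduction}
\setcounter{section}{1}\setcounter{equation}{0}

A basic question about a quasi-periodically forced system is whether an equilibrium point continues to a quasi-periodic solution with the frequency of the forcing. Near an elliptic equilibrium this is a small divisor problem, which Jorba and Sim\'o \cite{JS} treated by KAM iteration. If the linear part has a zero eigenvalue, the nonlinear terms or the forcing must also locate the solution. Hyperbolic-type degeneracies were studied by You \cite{You} and Xu \cite{Xu}; see Si and Yi \cite{SY} for later work on degenerate oscillators.

Li and Shang \cite{LS} considered the eigenvalues $0,\pm\ii\Omega_2$, with a cubic term in the degenerate direction, so that both difficulties are present. Their proof uses infinitely many nonlinear changes of variables. At each step it solves homological equations for eighteen Taylor coefficients, translates to a root of a cubic, shrinks the domain and removes parameters.

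For some degenerate systems, Cheng, de la Llave and Wang \cite{CLW} replaced KAM iteration by a contraction argument. They need the linearization at the leading approximation to have no purely imaginary eigenvalues, which excludes the present case. Xing, Li and Ji \cite{XLJ} allow such eigenvalues in a related class of systems, again by KAM iteration.

The aim of this paper is to prove the two existence theorems of \cite{LS} without KAM steps. The closest work in method is that of Alazard and Shao \cite{AS1,AS2}. Building on Bony \cite{Bony} and H\"ormander \cite{Hor}, they solved several small divisor problems in Sobolev spaces, including a matrix reducibility problem, by standard fixed point theorems. We take three ideas from them: conjugating by a paraproduct so that the remainder regains the derivatives lost to small divisors; extending the inverse of the homological operator to resonant parameters; and returning to the original equation by a Neumann series. Constructing a solution together with its Floquet reduction is classical \cite{Mos,JS}. Paraproducts with exponential Fourier weights appear, for example, in \cite{BMM}, and our leading approximation is that of \cite{LS,CLW}.

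Three observations make the proof short. First, in weighted $\ell^1$ spaces of analytic functions the required paraproduct estimates follow from the triangle inequality for Fourier indices, so we prove them instead of quoting paradifferential calculus. Second, after a suitable rescaling the degenerate direction contributes only one scalar equation with nonzero derivative. Third, the constant Floquet matrix is one of the unknowns, so the Melnikov conditions are imposed only once, at the end.

\section*{2. Statement of Results}
\setcounter{section}{2}\setcounter{equation}{0}

{\bf 2.1 The ODE case}\quad Let $\Pi_0\subset\R$ be a compact set of positive measure. For $a\in\Pi_0$ and $v\in\R^3$, consider
\begin{equation}\label{ode}
\dot v=\Lambda(a)v+d(a)v_1^3+f(v;a)+\varepsilon g(\omega t,v;a,\varepsilon),
\end{equation}
where
$$
\Lambda=\begin{pmatrix}0&0&0\\0&0&-\Omega_2\\0&\Omega_2&0\end{pmatrix},\qquad
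d=\begin{pmatrix}\Omega_1\\d_1\\d_2\end{pmatrix}.
$$
Give $v_1$ the weight 1 and $v_2,v_3$ the weight 2. Every monomial of $f$ is assumed to have weight at least 4; these monomials form the index set $\Sigma'$ of \cite{LS}. We write $[\,\cdot\,]$ for the average over $\phi\in\mathbb{T}^{n_0}$, and a superscript $0$ for evaluation at $v=0$, $\varepsilon=0$. The hypotheses are as follows.

\medskip
{\bf (H1)} The data are real analytic in $(\phi,v,\varepsilon)$ and $C^1$ in $a$. That is, for $a$ in a neighborhood of $\Pi_0$ they extend holomorphically to a fixed complex neighborhood of $\mathbb{T}^{n_0}\times\{0\}\times\{0\}$, and the extensions and their $a$-derivatives are continuous.

\medskip
{\bf (H2)} For some $\iota\geq n_0+1$ and $0<\gamma_0<1$,
$$|\langle k,\omega\rangle|\geq\gamma_0|k|^{-\iota},\qquad 0\neq k\in\mathbb{Z}^{n_0},$$
where $|k|=|k_1|+\cdots+|k_{n_0}|$.

\medskip
{\bf (H3)} The functions $\Omega_1$, $\Omega_2$ and $\Omega_2'$ have no zeros on $\Pi_0$.

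\medskip
{\bf (H4)} One of the following holds on $\Pi_0$.

\qquad{\bf Case 1}\quad $[g_1^0]$ has no zeros.

\qquad{\bf Case 2}\quad $[g_1^0]\equiv0$, and $[(\partial_{v_1}g_1)^0]$ has no zeros.

\begin{theorem}[Li and Shang]\label{thm1}
Assume (H1)--(H4). There is $\varepsilon_*>0$ such that for every $0<\varepsilon\leq\varepsilon_*$ there is a closed Cantor-like set $\Pi_{\gamma_0}\subset\Pi_0$ with
$${\rm Meas}\,\Pi_{\gamma_0}={\rm Meas}\,\Pi_0-O(\gamma_0)$$
on which \eqref{ode} has a quasi-periodic solution $v(\omega t;a)$. The function $v(\phi;a)$ is real analytic in $\phi$ and Lipschitz in $a\in\Pi_{\gamma_0}$, and
$$\sup_{\mathbb{T}^{n_0}\times\Pi_{\gamma_0}}|v|=O(\varepsilon^{1/3}).$$
\end{theorem}

\medskip
\noindent{\bf 2.2 The DDE case}\quad Consider an equation in $\R^q$,
\begin{equation}\label{dde}
\dot x(t)=A(a)x(t)+B(a)x(t-1)+\tilde f(x(t),x(t-1);a)+\varepsilon\tilde g(\omega t,x(t),x(t-1);a,\varepsilon),
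\end{equation}
where $\tilde f$ starts with cubic terms. Put $\Delta(\lambda)=\lambda-A-Be^{-\lambda}$. Assume that for $a\in\Pi_0$ the only roots of $\det\Delta$ on the imaginary axis are the simple roots $0,\pm\ii\Omega_2(a)$. The spectral assumption of \cite{LS} implies this.

Let $\mathcal{BC}$ be the space of functions $\varphi+X_0c$ on $[-1,0]$ with the supremum norm. Here $\varphi$ is continuous, $c\in\R^q$, and $X_0$ is the identity matrix at $0$ and zero elsewhere. Define $U(a):C^1([-1,0],\R^q)\to\mathcal{BC}$ by
$$(U\varphi)(s)=\varphi'(s)\quad(s<0),\qquad (U\varphi)(0)=A\varphi(0)+B\varphi(-1).$$
Let $\pi$ be the spectral projection of $U$ for $\{0,\pm\ii\Omega_2\}$, and put $X_0^Q=(1-\pi)X_0$. As in \cite[Section 2.2]{LS}, write the segment $x_t=x(t+\cdot)$ as $\Phi v(t)+z_t$, where $\Phi$ is a suitable real basis of the range of $\pi$ and $\pi z_t=0$. Then \eqref{dde} becomes
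\begin{equation}\label{split}
\left\{\begin{array}{rl}
\dot v&=\Lambda v+dv_1^3+f+\varepsilon g,\\[2pt]
\frac{d}{dt}z_t&=Uz_t+X_0^Q(d_3v_1^3+f_4+\varepsilon g_4).
\end{array}\right.
\end{equation}
The nonlinear terms now also depend on $z_t(0)$ and $z_t(-1)$. If these variables are given the weight 2, every monomial of $f$ and $f_4$ has weight at least 4. For this system (H1) includes the new variables and the matrices $A,B$, and in (H4) we also set $z_t=0$.

\begin{theorem}[Li and Shang]\label{thm2}
Under (H1)--(H4), the conclusions of Theorem \ref{thm1} hold for \eqref{split}. In particular, \eqref{dde} has a quasi-periodic solution for every $a\in\Pi_{\gamma_0}$.
\end{theorem}

Section 3 contains the application of the implicit function theorem. Theorems \ref{thm1} and \ref{thm2} are proved in Sections 4 and 5. The two estimates that we use, Lemmas \ref{para} and \ref{inverse}, are proved in the Appendix.

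\section*{3. The implicit function step}
\setcounter{section}{3}\setcounter{equation}{0}

Fix a finite union $\Pi\supset\Pi_0$ of disjoint compact intervals on which (H1), (H3) and the non-vanishing condition in (H4) still hold. With $e_1=(1,0,0)^T$, put
\begin{equation}\label{scale}
v=\delta\eta e_1+\delta^2u,\qquad
\left\{\begin{array}{lll}
\varepsilon=\delta^3,&\eta=-([g_1^0]/\Omega_1)^{1/3}&\text{in Case 1},\\
\varepsilon=\delta^2,&\eta=0&\text{in Case 2}.
\end{array}\right.
\end{equation}
If $f^{(4)}$ is the part of $f$ of weight 4, then
$$dv_1^3+f(v)=\delta^3d\eta^3+\delta^4\big(3d\eta^2u_1+f^{(4)}(\eta,u_2,u_3)\big)+O(\delta^5).$$
Write $D=\langle\omega,\partial_\phi\rangle$. Since $\Lambda e_1=0$, a function $u(\phi)$ gives a solution of \eqref{ode} if
\begin{equation}\label{main}
Du=\Lambda u+F(u),\qquad F(u)=p(\phi;a,\delta)+\delta^2P(\phi,u;a,\delta).
\end{equation}
Here $p=\delta(d\eta^3+g^0)$ in Case 1 and $p=g^0$ in Case 2. The function $P$ collects the remaining terms; it is analytic in $\delta$, and at $\delta=0$ it is a polynomial in $u$. In both cases
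\begin{equation}\label{structure}
[p_1]=0\quad(a\in\Pi_0),\qquad \partial_{u_1}P_1|_{\delta=0}=\beta(\phi;a),\qquad[\beta]\neq0\quad(a\in\Pi),
\end{equation}
with $\beta=3\Omega_1\eta^2$ in Case 1 and $\beta=(\partial_{v_1}g_1)^0$ in Case 2. We shall not need to distinguish the cases again.

We now fix some notation. Vectors carry the maximum norm and matrices the operator norm.

\medskip
(i) Choose $r>0$ so that the strip $|{\rm Im}\,\phi|\leq2r$ lies in the domain given by (H1). Let $\mathcal{H}_R$ be the Banach space of bounded holomorphic functions on $\{|{\rm Im}\,\phi|<2r,\ |u|<R\}$ that are real for real arguments. For any fixed $R$, Cauchy's formula shows that $F$ and $P$ are $C^1$ functions of $(a,\delta)$ with values in $\mathcal{H}_R$ when $|\delta|$ is small.

\medskip
(ii) Put $\langle k\rangle=1+|k|$ and $\sigma=27(\iota+1)$. For $j=0,1,2,3$, let $\A_j$ be the space of real scalar, vector or matrix functions on $\mathbb{T}^{n_0}$ with
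$$\|b\|_j=\sum_k\langle k\rangle^{j\sigma}e^{r|k|}|\hat b(k)|<\infty.$$
These functions are analytic, $\|bc\|_j\leq\|b\|_j\|c\|_j$, and $D$ maps $\A_{j+1}$ into $\A_j$.

\medskip
(iii) The {\it paraproduct} $T_bc$ is the following part of the product $bc$:
$$T_bc=\sum_{|l|\leq|k|/2}\hat b(l)\hat c(k)e^{\ii\langle l+k,\phi\rangle}.$$
Directly from the definition,
$$\|T_bc\|_j\leq\|b\|_j\|c\|_j,\qquad DT_bc=T_{Db}c+T_bDc,\qquad[T_bc]=[b][c].$$
For a constant $C$ we have $T_Cc=Cc$ and $T_bC=[b]C$. Constant factors associate as in an ordinary product: $CT_bc=T_{Cb}c$, $T_{bC}c=T_b(Cc)$ and $(T_bc)C=T_b(cC)$.

\medskip
(iv) The eigenvalues of a real $3\times3$ matrix $M$ have imaginary parts $0,\pm\nu$. Call $M$ {\it nonresonant} if
\begin{equation}\label{mel}
|\langle k,\omega\rangle-m\nu|\geq\gamma_0|k|^{-\iota},\qquad k\neq0,\quad m=0,\pm1,\pm2.
\end{equation}
Lemma \ref{inverse} provides bounded operators $\G_M:\A_{j+1}\to\A_j$, acting on vector functions $h$ and on matrix functions $H$. They are defined and $C^1$ for {\it all} $M$, and their values have zero average. For nonresonant $M$,
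\begin{equation}\label{hom}
(D-M)\G_Mh=h-[h],\qquad(D-M)\G_MH+(\G_MH)M=H-[H].
\end{equation}

\medskip
We look for $u$ together with a matrix function $W$ that reduces the variational equation along $u$ to a constant matrix $M$. The unknowns are a $3\times3$ matrix function $H\in\A_2$, a vector function $h\in\A_3$, and $\xi\in\R^3$. From them define, in this order,
\begin{equation}\label{defs}
\begin{array}{lll}
M=\Lambda+[H],\quad&Y=\G_MH\in\A_1,\quad&y=\xi+\G_Mh\in\A_2,\\[3pt]
W=I+T_WY\in\A_1,\quad&u=T_Wy\in\A_2,\quad&N=F'(u)W\in\A_1,
\end{array}
\end{equation}
where $F'=\partial_uF$. We work in the open set where $\|Y\|_1<1$ and $\|u\|_2<R$, with $R$ chosen below. There $b\mapsto T_bY$ is a linear contraction of both $\A_0$ and $\A_1$, so $W$ is well defined and depends smoothly on $Y$. The inclusion $u\in\A_2$ follows from Lemma \ref{para}(a). Note that $[W]=I$ and $[u]=\xi$. The equations to be solved are
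\begin{gather}
T_WH=N-T_NY,\label{E1}\\
T_Wh=F(u)-T_Ny,\label{E2}\\
(\Lambda\xi+[F(u)])_j=0\quad(j=2,3),\qquad[P_1(u)]=0.\label{E3}
\end{gather}

\begin{lemma}\label{key}
There is $\delta_*>0$ such that \eqref{E1}--\eqref{E3} have a solution $(H,h,\xi)$ which is $C^1$ in $(a,\delta)\in\Pi\times[-\delta_*,\delta_*]$ and satisfies $H=0$ at $\delta=0$. If $a\in\Pi_0$ and $M(a,\delta)$ is nonresonant, then $u$ solves \eqref{main}.
\end{lemma}

{\bf Proof}

\smallskip
{\bf 1) No derivatives are lost}

Put $J=F'(u)\in\A_2$. By \eqref{defs}, the right-hand sides of \eqref{E1} and \eqref{E2} are
\begin{equation}\label{gain}
\begin{aligned}
N-T_NY&=(JW-T_JW)+T_JI+(T_JT_WY-T_{JW}Y),\\
F(u)-T_Ny&=(F(u)-T_Ju)+(T_JT_Wy-T_{JW}y).
\end{aligned}
\end{equation}
The first lies in $\A_2$ by Lemma \ref{para}(b),(c), and the second in $\A_3$ by Lemma \ref{para}(c),(d). The left-hand sides lie in the same spaces by Lemma \ref{para}(a). All the operations involved are $C^1$ between the indicated spaces. Thus, subtracting the right-hand sides, we can write \eqref{E1}--\eqref{E3} as $\mathcal{F}(H,h,\xi;a,\delta)=0$, where $\mathcal{F}$ is $C^1$ and takes values in the space $\A_2\times\A_3\times\R^3$ of the unknowns.

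\medskip
{\bf 2) Solving the equations}

At $\delta=0$ we have $N=0$, and the equations read
$$T_WH=0,\qquad T_Wh=p,\qquad\Omega_2(-\xi_3,\xi_2)=-([p_2],[p_3]),\qquad[P_1(u)]=0.$$
Take $H=0$, so that $W=I$, and take $h=p$. The third equation determines $\xi_2,\xi_3$. As $u=\xi+\G_\Lambda p$, the last equation is affine in $\xi_1$ with slope $[\beta]\neq0$, so it determines $\xi_1$. This solution is $C^1$ in $a\in\Pi$ and does not depend on $R$. Fix $R$ larger than the maximum of $\|u\|_2$ along it.

Order the unknowns as $H$, $h$, $(\xi_2,\xi_3)$, $\xi_1$. Since $H$ is the only unknown on which $W$ depends, the derivative of $\mathcal{F}$ in the unknowns at this solution is block triangular. Its diagonal blocks are
$${\rm Id},\qquad{\rm Id},\qquad\begin{pmatrix}0&-\Omega_2\\\Omega_2&0\end{pmatrix},\qquad[\beta],$$
so it is invertible. The implicit function theorem applies at every $(a,0)$ with $a\in\Pi$. Compactness of $\Pi$ and local uniqueness give the first assertion.

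\medskip
{\bf 3) Return to the differential equation}

Let $a\in\Pi_0$ and let $M$ be nonresonant. Put $\widetilde N=DW+WM-\Lambda W\in\A_0$. The rules in (iii) give, for $b\in\A_1$,
\begin{equation}\label{conj}
(D-\Lambda)T_Wb=T_{\widetilde N}b+T_W(D-M)b.
\end{equation}
Insert $W=I+T_WY$ in the definition of $\widetilde N$. Using \eqref{conj} with $b=Y$, then \eqref{hom} and $[W]=I$, we obtain
$$\widetilde N=M-\Lambda+T_{\widetilde N}Y+T_W(H-[H])=T_{\widetilde N}Y+T_WH.$$
By \eqref{E1}, $N$ satisfies the same equation. Since $b\mapsto T_bY$ is a contraction of $\A_0$, it follows that $\widetilde N=N$.

Now \eqref{conj} with $b=y$, together with \eqref{hom} and \eqref{E2}, gives
$$(D-\Lambda)u=T_Ny+T_W(h-[h]-M\xi)=F(u)-[W]([h]+M\xi).$$
Hence $Du-\Lambda u-F(u)$ is a constant. Its average is $-\Lambda\xi-[F(u)]$, which vanishes by \eqref{E3} and $[p_1]=0$. So $u$ solves \eqref{main}.\hfill$\Box$

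\section*{4. Proof of Theorem 1}
\setcounter{section}{4}\setcounter{equation}{0}

For small $\varepsilon>0$, let $\delta>0$ be given by \eqref{scale}. Take the solution from Lemma \ref{key} and set
$$\Pi_{\gamma_0}=\{a\in\Pi_0:\ M(a,\delta)\text{ is nonresonant}\}.$$

{\bf 1) Measure estimate}

The matrix $M(a,0)=\Lambda(a)$ has the simple eigenvalue $\ii\Omega_2(a)$. For small $\delta$ we may therefore take $\nu$ in \eqref{mel} to be a $C^1$ function of $(a,\delta)$ with $\nu(a,0)=\Omega_2(a)$. After decreasing $\delta_*$,
$$|\partial_a\nu|\geq c:=\tfrac12\min_\Pi|\Omega_2'|>0\qquad\text{on }\Pi.$$
Condition \eqref{mel} with $m=0$ is (H2). For each $k\neq0$ and $m\neq0$, it removes from each of the $n_\Pi$ intervals of $\Pi$ a relatively open interval of length at most $2c^{-1}\gamma_0|k|^{-\iota}$. Thus $\Pi_{\gamma_0}$ is a closed Cantor-like set, and
$${\rm Meas}(\Pi_0\setminus\Pi_{\gamma_0})\leq\frac{8n_\Pi\gamma_0}{c}\sum_{k\neq0}|k|^{-\iota}=O(\gamma_0),$$
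with a constant independent of $\gamma_0$ and $\varepsilon$.

\medskip
{\bf 2) Regularity and size}

For $a\in\Pi_{\gamma_0}$, Lemma \ref{key} shows that $v=\delta\eta(a)e_1+\delta^2u(\omega t;a,\delta)$ solves \eqref{ode}. The map $(a,\delta)\mapsto u\in\A_2$ is $C^1$ on $\Pi\times[-\delta_*,\delta_*]$. Hence $v$ is real analytic in $\phi$, Lipschitz in $a$, and uniformly $O(\delta)$. Since $\delta\leq\varepsilon^{1/3}$, the theorem follows.\hfill$\Box$

\section*{5. Proof of Theorem 2}
\setcounter{section}{5}\setcounter{equation}{0}

The variable $z_t$ produces no small divisors, and we only have to add it to the unknowns.

\medskip
{\bf 1) The hyperbolic part}

The equation $(\lambda-U)\varphi=\psi$ is solved by
$$\varphi(s)=e^{\lambda s}\varphi(0)+\int_s^0e^{\lambda(s-t)}\psi(t)\,dt,\qquad
\Delta(\lambda)\varphi(0)=\psi(0)+B\int_{-1}^0e^{-\lambda(1+t)}\psi(t)\,dt.$$
So the spectrum of $U$ consists of the roots of $\det\Delta$, and its resolvent is uniformly bounded for large $\lambda\in\ii\R$. The operator $S=U-\pi$ agrees with $U$ on $\ker\pi$ and moves the three central eigenvalues by $-1$. Its resolvent is therefore bounded on all of $\ii\R$.

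The operator $U(a)$ varies by a bounded operator that is $C^1$ in $a$. By the contour integral for $\pi$, which also defines $\pi$ near $\Pi_0$, the same is true of $S(a)$. The resolvent bound thus holds on $\Pi$ if $\Pi$ is close enough to $\Pi_0$.

Define $\A_j$ for functions with values in a Banach space by the same formula as before. Mode by mode, $D-S$ has a bounded inverse $\mathcal{R}$ on $\A_3$. The operator $Z\mapsto DZ+ZM-SZ$, where $Z(\phi):\R^3\to\mathcal{BC}$ is linear, has a bounded inverse $\mathcal{R}_M$ on $\A_2$ when $M=\Lambda$, because $\Lambda$ is diagonalizable with spectrum in $\ii\R$. A Neumann series extends this to $M$ near $\Lambda$ and shows that both inverses are $C^1$ in $(a,M)$.

\medskip
{\bf 2) Solving the equations}

Replace $U$ by $S$ in \eqref{split}, and put $(v,z_t)=\delta\eta e_1+\delta^2u$ with $u\in\R^3\times\mathcal{BC}$. We obtain \eqref{main} with $\Lambda\oplus S$ in place of $\Lambda$, and \eqref{structure} is unchanged. The function $F$ depends on $u$ through $3+2q$ bounded linear functionals, so Lemma \ref{para}(d) applies to it.

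Add two unknowns, $h'\in\A_3$ with values in $\mathcal{BC}$, and $H'\in\A_2$ with values in the linear maps $\R^3\to\mathcal{BC}$. Let $I$ now be the inclusion of $\R^3$ in $\R^3\times\mathcal{BC}$. Keep the definitions of $M,Y,y,N$ in \eqref{defs}, and put
$$W=I+\mathcal{R}_MH'+T_WY,\qquad u=\mathcal{R}h'+T_Wy.$$
Keep \eqref{E3}, and replace \eqref{E1} and \eqref{E2} by
$$T_W(H-[H])+I[H]+H'=N-T_NY,\qquad T_Wh+h'=F(u)-T_Ny.$$
The two lines of \eqref{gain} acquire the terms $T_J\mathcal{R}_MH'\in\A_2$ and $T_J\mathcal{R}h'\in\A_3$, so the equations are again $C^1$ without loss of derivatives. At $\delta=0$ they are solved by $(H,H')=0$ and $(h,h')=p$, with $\xi$ found as before. In the unknowns $(H,H')$, $(h,h')$, $(\xi_2,\xi_3)$, $\xi_1$, the derivative is block triangular with the same diagonal as in Section 3. The implicit function theorem gives a $C^1$ solution for $a\in\Pi$ and small $\delta$.

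\medskip
{\bf 3) Return to the differential equation}

Let $a\in\Pi_0$ and let $M$ be nonresonant. The equations defining $\mathcal{R}_MH'$ and $\mathcal{R}h'$ show that these functions lie in $\A_1$ for the graph norm of $S$. So do $W$, by its Neumann series, and $u$. Hence \eqref{conj} holds with $\Lambda\oplus S$ in place of $\Lambda$, there and in the definition of $\widetilde N$. It first gives
$$\widetilde N=I[H]+H'+T_{\widetilde N}Y+T_W(H-[H]),$$
so that $\widetilde N=N$, and then
$$Du-(\Lambda\oplus S)u-F(u)=-[W]([h]+M\xi).$$
The $\R^3$-components of $[W]$ and $[u]$ are the identity and $\xi$. Averaging the $\R^3$-component of the last equation and using \eqref{E3} and $[p_1]=0$, we get $[h]+M\xi=0$. Thus the right-hand side vanishes.

Finally, the $\mathcal{BC}$-component $\zeta$ of $u$ satisfies $(D-S)\pi\zeta=0$, because $\pi X_0^Q=0$. So $\pi\zeta=0$ and $S\zeta=U\zeta$, and we have a solution of \eqref{split}. Section 4 now applies without change, and $x(t)=\Phi(0)v(t)+z_t(0)$ solves \eqref{dde}.\hfill$\Box$

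\appendix
\section*{Appendix}
\setcounter{section}{1}\setcounter{equation}{0}

The first lemma is the version for the spaces $\A_j$ of Bony's basic estimates \cite{Bony}. The factors in (a)--(c) may be operator-valued, and $F$ in (d) may take values in a Banach space.

\begin{lemma}\label{para}
The following multilinear maps are bounded:
\begin{itemize}
\item[(a)] $(b,c)\mapsto T_bc$, from $\A_0\times\A_j$ to $\A_j$;
\item[(b)] $(b,c)\mapsto bc-T_bc$, from $\A_j\times\A_0$ to $\A_j$;
\item[(c)] $(b,c,w)\mapsto T_bT_cw-T_{bc}w$, from $\A_1\times\A_1\times\A_j$ to $\A_{j+1}$.
\end{itemize}
Moreover, for $u$ with any finite number of components:
\begin{itemize}
\item[(d)] $F(u)\in\A_2$, $F'(u)\in\A_2$ and $F(u)-T_{F'(u)}u\in\A_3$ are smooth functions of $F\in\mathcal{H}_R$ and $u\in\A_2$, for $\|u\|_2<R$.
\end{itemize}
\end{lemma}

{\bf Proof}\quad Consider a multilinear map
$$(b_0,\dots,b_s)\mapsto\sum\mu(k_0,\dots,k_s)\,\hat b_0(k_0)\cdots\hat b_s(k_s)\,e^{\ii\langle K,\phi\rangle},\qquad K=k_0+\cdots+k_s,$$
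where each $k_i$ runs over $\mathbb{Z}^{n_0}$. Since $e^{r|K|}\leq\prod_ie^{r|k_i|}$, its norm from $\A_{j_0}\times\cdots\times\A_{j_s}$ to $\A_j$ is at most $C^\sigma\sup|\mu|$, provided that
$$\langle K\rangle^j\leq C\prod_i\langle k_i\rangle^{j_i}\qquad\text{wherever }\mu\neq0.$$

(a) Here $\mu\neq0$ means $|k_0|\leq|k_1|/2$, so $\langle K\rangle\leq2\langle k_1\rangle$.

(b) Here $\mu\neq0$ means $|k_1|<2|k_0|$, so $\langle K\rangle\leq3\langle k_0\rangle$.

(c) Here $\mu$ is the difference of the indicator functions of the sets
$$\{|k_1|\leq|k_2|/2,\ |k_0|\leq|k_1+k_2|/2\}\qquad\text{and}\qquad\{|k_0+k_1|\leq|k_2|/2\}.$$
On each of them $\langle K\rangle\leq3\langle k_2\rangle$. Both contain the set $\{|k_0|+|k_1|\leq|k_2|/2\}$, outside which $\langle K\rangle\leq3\langle k_0\rangle\langle k_1\rangle$. So $\mu\neq0$ implies $\langle K\rangle^{j+1}\leq3^{j+1}\langle k_0\rangle\langle k_1\rangle\langle k_2\rangle^j$.

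(d) Take first a monomial $F=b_0(\phi)b_1\cdots b_s$ with $s\geq1$, where $b_1,\dots,b_s$ are components of $u$. Then $F(u)-T_{F'(u)}u$ has the above form with
$$\mu=1-\#\{i\geq1:\ |K-k_i|\leq|k_i|/2\},\qquad|\mu|\leq s.$$
By symmetry, suppose that $|k_1|$ is the largest of $|k_1|,\dots,|k_s|$, and put $\rho=|k_0|+|k_2|+\cdots+|k_s|$. If $\rho<|k_1|/2$, then $i=1$ is counted. No $i\geq2$ is counted, because $|K-k_i|\geq|k_1|-\rho>|k_i|/2$. So $\mu=0$ in this case. Otherwise $|K|\leq3\rho$, and
$$\langle K\rangle\leq3\langle k_0\rangle\langle k_2\rangle\cdots\langle k_s\rangle.$$
Multiply the square of this inequality by $\langle K\rangle\leq s\langle k_0\rangle\langle k_1\rangle$. This gives
$$\langle K\rangle^3\leq9s\,\langle k_0\rangle^3\langle k_1\rangle^2\cdots\langle k_s\rangle^2,$$
so the norm from $\A_3\times\A_2^s$ to $\A_3$ is at most $s(9s)^\sigma$.

For a general $F=\sum_\alpha F_\alpha(\phi)u^\alpha$, Cauchy's estimates give $\|F_\alpha\|_3\leq CR^{-|\alpha|}\sup|F|$. The bound just obtained and the number of monomials of degree $s$ grow polynomially in $s$. Hence $F(u)-T_{F'(u)}u$ is a power series in $u$ with values in $\A_3$, linear in $F$, which converges normally on every ball $\|u\|_2\leq R'<R$. It is therefore smooth. The same holds for $F(u)$ and $F'(u)$ in $\A_2$, by the product inequality.\hfill$\Box$

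\medskip
The second lemma cuts off the small divisors in Cramer's rule.

\begin{lemma}\label{inverse}
For every real $3\times3$ matrix $M$ there are bounded operators $\G_M:\A_{j+1}\to\A_j$, on vector functions and on matrix functions, whose values have zero average. They are $C^1$ in $M$ in the operator norm, and they satisfy \eqref{hom} when $M$ is nonresonant.
\end{lemma}

{\bf Proof}\quad On the $k$-th Fourier mode, the operator to be inverted is
$$L_ky=\ii\langle k,\omega\rangle y-My\qquad\text{or}\qquad L_kY=\ii\langle k,\omega\rangle Y-MY+YM.$$
It acts on a space of dimension 3 or 9. Let $\chi(z)=\psi(|z|)/z$, where $\psi$ is a smooth real function equal to $0$ near $0$ and to $1$ on $[1,\infty)$. As a function on $\R^2$, $\chi$ is bounded together with its derivatives. Let $\G_M$ act on the $k$-th mode by $G_k$, where $G_0=0$ and
$$G_k=\kappa_k\,\chi(\kappa_k\det L_k)\,{\rm adj}\,L_k,\qquad\kappa_k=(|k|^\iota/\gamma_0)^9,\qquad k\neq0.$$
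Since $G_{-k}=\overline{G_k}$, real functions are mapped to real functions.

The determinant and the adjugate are polynomials in $(k,M)$ of degrees at most 9 and 8. So $G_k$ and its first two derivatives in $M$ are $O(\kappa_k^3|k|^{26})=O(|k|^\sigma)$, locally uniformly in $M$. This proves boundedness and, by Taylor's formula, the $C^1$ dependence.

If $M$ is nonresonant, every eigenvalue of $L_k$ has imaginary part $\langle k,\omega\rangle-m\nu$ with $|m|\leq2$, and hence modulus at least $\gamma_0|k|^{-\iota}$. Then $\kappa_k|\det L_k|\geq1$, so $G_k=L_k^{-1}$ for all $k\neq0$.\hfill$\Box$

\end{document}
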